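\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{standing}{Standing condition}
\numberwithin{equation}{section}

\def\f{\mathbb F}
\def\a{\alpha}
\def\d{\delta}
\def\FF{\mathcal F}

\title[Almost completely split towers]{Upper bounds for the limit of almost completely split towers over non-square finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=p^{2m+1}$. We bound the limit of a Galois tower over $\f_q(x)$ in which almost all rational places split. With no condition on the Galois groups or on the ramification, the limit is $O(p^{m+1/3})$ for $m\geq1$ and $O(p^{2/5})$ for $m=0$. Such towers therefore miss the Drinfeld--Vl\u{a}du\c{t} bound by a power of $p$. If $m\geq 1$ and the ramification is bounded outside a bounded set of places, the limit is $O(p^m)$, and this order is attained.
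\end{abstract}

\maketitle

\section{Introduction}

In 1983 Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that Ihara's constant $A(q)$, and with it the limit $\lambda(\FF)$ of every tower $\FF$ of function fields over $\f_q$, is at most $\sqrt q-1$. When $q$ is a square this value is attained, by modular curves \cite{I} and by the explicit tower of Garcia and Stichtenoth \cite{GS}. When $q=p^{2m+1}$, with $p$ prime, there is a gap. For $m\geq1$ the lower bounds of Zink \cite{Z} and of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} have order $p^m$, and for $m=0$ the bound of Serre \cite{Se} has order $\log p$. No improvement of the upper bound $p^{m+1/2}-1$ for $A(q)$ is known; see the survey \cite{B}. A single tower can be very sensitive to the parity of the exponent: Chara, Navarro and Toledano \cite{CNT} showed that $y^2+y=x/(x^2+x+1)$ defines a good tower over $\f_{2^s}$ exactly when $s$ is even. Is the loss at odd exponents a defect of the known equations, or is it forced? We show that it is forced as soon as almost all rational places split.

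To be precise, let $\FF=\{F_i\}_{i\geq0}$ be a tower with $F_0=\f_q(x)$ such that some $F_i$ contains a nontrivial Galois extension of $F_0$. Galois towers and towers of Kummer or Artin--Schreier type have this property. The splitting rate $\nu(\FF)$ is at most $q+1$. We prove that if $\nu(\FF)\geq q+1-\frac12\sqrt q$, then
\begin{equation}\label{main1}
\lambda(\FF)\leq C\,p^{m+1/3}\quad(m\geq1),\qquad\qquad \lambda(\FF)\leq C\,p^{2/5}\quad(m=0),
\end{equation}
with an absolute constant $C$. The tower need not be recursive or modular, the Galois group is arbitrary, and so is the wild ramification. Suppose next that $m\geq1$ and that the different exponents are at most $M$ times the ramification indices, except over a set of places of total degree at most $M$. Then the weaker hypothesis $\nu(\FF)\geq(1-c_M)(q+1)$, for a suitable $c_M>0$, gives
\begin{equation}\label{main2}
\lambda(\FF)\leq C_M\,p^{m}.
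\end{equation}
This covers tame towers, weakly ramified towers, and towers with boundedly many branch points. The Galois closure of the tower of \cite{BBGS} shows that \eqref{main2} is sharp up to the constant. The parity of the exponent is essential: over a square field the optimal tower of \cite{GS} has a Galois first step, $q-1$ split places and two branch points.

These results fall short of a bound for $A(q)$ itself. They say nothing about towers of small splitting rate, such as the class field towers used by Serre. We also do not know whether the exponents in \eqref{main1} are best possible.

The proof belongs to the method of Stepanov and of St\"ohr and Voloch \cite{SV}, in which the Frobenius map is compared with a Taylor expansion. Hanson and Petridis \cite{HP} and Lewko \cite{L} have used derivatives to obtain bounds over prime fields that fail over square fields, for sumsets and for incidences respectively. The Wronskian argument in Proposition~\ref{many} is of the kind used in \cite{GK}. Our tool is a space $Z$ of truncated power series which become short polynomials after a Taylor shift. We show that ramification makes $Z$ small, while splitting makes it large.

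Section~\ref{prelim} fixes the notation and defines $Z$. In Section~\ref{ram} we bound $\dim Z$ from above, in three cases that depend on how the different is distributed. In Section~\ref{split} we bound $\dim Z$ from below. Comparing the bounds gives Theorems~\ref{general} and~\ref{typeM} on single extensions, and then \eqref{main1} and \eqref{main2} in Theorem~\ref{towers}.

\section{Preliminaries}\label{prelim}

We use the terminology of \cite{S}. Throughout,
\[q=p^{2m+1},\qquad \ell=p^m,\qquad Q=p^{m+1},\qquad K=\f_q(x).\]
For a tower $\FF=\{F_i\}_{i\geq0}$ with $F_0=K$, the \emph{splitting rate} $\nu(\FF)$ and the \emph{genus} $\gamma(\FF)$ are the limits of $N(F_i)/[F_i:K]$ and $g(F_i)/[F_i:K]$, where $N$ counts rational places. The \emph{limit} of $\FF$ is $\lambda(\FF)=\nu(\FF)/\gamma(\FF)$.

Let $F/K$ be finite and separable. We write $E(F)$ for the number of rational places of $K$ that do not split completely in $F$. For a place $P$ of $K$ we put
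\[\d_P(F)=\max_{P'|P}\frac{d(P'|P)}{e(P'|P)},\qquad\text{and}\qquad \Delta(F)=\sum_P\d_P(F)\deg P.\]
If $E(F)\leq q$, then $\f_q$ is the full constant field of $F$, and the Hurwitz formula gives
\begin{equation}\label{hurwitz}
2g(F)-2\leq[F:K]\,(\Delta(F)-2),\quad\text{with equality if $F/K$ is Galois.}
\end{equation}

\begin{defi}
The extension $F/K$ has \emph{type $M$} if the places $P$ with $\d_P(F)>M$ have total degree at most $M$. A tower has type $M$ if every $F_i/K$ does.
\end{defi}

\begin{lem}\label{closure}
The Galois closure $\tilde F$ of $F/K$ satisfies $E(\tilde F)=E(F)$ and $\d_P(\tilde F)\leq2\d_P(F)$ for all $P$.
\end{lem}

\begin{proof}
The first claim is standard. Let $\tilde P|P$ be ramified, with ramification groups $G_i$. Some conjugate $H$ of $\operatorname{Gal}(\tilde F/F)$ does not contain the last nontrivial $G_i$. Let $P'$ be the restriction of $\tilde P$ to the fixed field of $H$. By Hilbert's formula and the transitivity of the different,
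\[e(\tilde P|P')\,d(P'|P)=\sum_{i\geq0}\bigl(|G_i|-|G_i\cap H|\bigr)\geq\frac12\sum_{i\geq0}\bigl(|G_i|-1\bigr)=\frac12\,d(\tilde P|P).\]
Now divide by $e(\tilde P|P)$.
\end{proof}

We will argue by contradiction, along a sequence of extensions. Up to Proposition~\ref{lower} the following is in force.

\begin{standing}
The field $F$ runs through a sequence of Galois extensions of $K$ of degree $d\geq2$, along which $p$, $m$ and $d$ may vary. The numbers $E=E(F)$ and $\Delta=\Delta(F)$ satisfy
\[E=o(q),\qquad\Delta=o(Q),\qquad\Delta^3=o(q^2).\]
All asymptotic symbols refer to this sequence, and we discard finitely many of its terms whenever necessary.
\end{standing}

By \eqref{hurwitz} we have $\Delta\geq1$ and $2g(F)\leq d\Delta$. In particular $q\to\infty$. The Hasse--Weil bound gives $d(q+1-E)\leq q+1+d\Delta\sqrt q$, so
\begin{equation}\label{weil}
\Delta\geq\sqrt q/3 .
\end{equation}
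Hence $p\to\infty$ and $\Delta/\ell\to\infty$. After a fractional linear change of $x$, the pole of $x$ splits completely in $F$.

Let $k$ be $\f_q$ or its algebraic closure. We keep the same notation after extending the constants to $k$, which changes none of the dimensions below. Let $R$ be the integral closure of $k[x]$ in $F$, and let $V_b\subset R$ be the Riemann--Roch space of $b$ times the pole divisor of $x$. By the theorem of Dedekind and Weber (see \cite{H}) there are a $k[x]$-basis $u_1,\dots,u_d$ of $R$ and integers $e_l\geq0$ such that
\begin{equation}\label{basis}
V_b=\Bigl\{\sum_l a_l(x)u_l:\ \deg a_l\leq b-e_l\Bigr\}\qquad\text{for all }b.
\end{equation}
By Riemann--Roch, $\dim V_{b+1}-\dim V_b=d$ for $b>\Delta-2$. Thus $e_l\leq\Delta$.

For $\a\in\overline{\f}_q$ put $\d_\a=\d_P(F)$, where $P$ is the place of $K$ below $x=\a$. We call $\a$ a \emph{branch point} if $\d_\a>0$; then $\d_\a\geq1/2$. Let $r$ be the number of branch points, and put
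\[\d=\max_\a\d_\a,\qquad f=\prod_\a(x-\a)^{\lceil2\d_\a\rceil}\in\f_q[x].\]
Then $r\leq2\Delta$, $\Delta\leq r\d$ and $\deg f\leq4\Delta$. We write $D^{(i)}$ for the Hasse derivatives with respect to $x$.

\begin{lem}\label{denominators}
We have $f^iD^{(i)}R\subseteq R$, and $D^{(i)}(f^aR)\subseteq R$ for $i\leq a$. The operators $D^{(i)}$ do not increase pole orders at the poles of $x$.
\end{lem}

\begin{proof}
Let $\pi$ be a local parameter at a place over $\a$, and let $x'=dx/d\pi$. The valuation of $x'$ is the different exponent, so $x'^2$ divides $f$. The homomorphism $h\mapsto\sum_iD^{(i)}(h)w^i$ sends $\pi$ to $\pi+x'y$, where $x(\pi+x'y)=x+w$. This equation has the form $y+\sum_{a\geq2}c_ay^a=w/x'^2$ with integral $c_a$. So $y$ is a power series in $w/x'^2$ with integral coefficients, which proves the first claim. The second follows from the Leibniz rule. The third holds because $1/x$ is a local parameter at each pole of $x$.
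\end{proof}

We will use integers $n,s,b$, and we put
\[\theta=1+4n\Delta/q,\qquad T=\lceil400\,\theta\rceil,\qquad\kappa=\dim V_b.\]
We always assume that $n$ and $s$ are multiples of $\ell$ with
\begin{equation}\label{n}
\Delta=o(n),\qquad n=o(Q),\qquad s\sim n/20.
\end{equation}
By \eqref{weil} we have $\theta\to\infty$, so $T\ell\sim1600\,n\Delta/Q=o(n)$. We call $b$ \emph{admissible} if
\[b\leq q/4\qquad\text{and}\qquad\theta\Delta=o(b).\]
In that case $T=o(b)$, $\Delta=o(b)$ and $\kappa\sim bd$.

For a subspace $V\subseteq F$ let $V[w]_n$ be the set of elements of $F[w]/(w^n)$ with coefficients in $V$. The \emph{Taylor shift} is the ring automorphism $\tau$ of $F[w]_n$ with $\tau(w)=w$ and $\tau(h)=\sum_iD^{(i)}(h)w^i$ for $h\in F$. Its inverse is given by $\tau^{-1}(h)=\sum_iD^{(i)}(h)(-w)^i$, and it fixes all $q$-th powers of elements of $F$. For admissible $b$ we define
\[U=\bigoplus_{0\leq a<T}x^{aq}V_b,\qquad Z=\{H\in U[w]_n:\ \deg_w\tau(H)<s\}.\]
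The sum is direct by \eqref{basis}, so $\dim U=T\kappa$. The lowest nonzero terms of $H$ and $\tau(H)$ agree, and hence $\dim Z\leq sT\kappa$.

\section{The ramified places}\label{ram}

In this section $k=\overline{\f}_q$. In each of three cases we find an admissible $b$ for which
\begin{equation}\label{upper}
\dim Z\leq\Bigl(\frac{15}{16}+o(1)\Bigr)\,sT\kappa.
\end{equation}
The first two cases use the set
\[L=\{y\in F:\ D^{(i)}y\in f^{-s}R\ \text{ for }0\leq i<n-s\}.\]
It is a $k[x]$-module by the Leibniz rule, and it contains $f^nR$.

\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] If $H\in R[w]_n$ and $\deg_w\tau(H)<s$, then the coefficients of $\tau(H)$ lie in $L$.
\item[(ii)] If $g\in k[x]$ divides $f^n$, then $\dim R/\bigl((R\cap L)+gR\bigr)\geq\frac1{16}\,d\deg g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\tau(H)=\sum_{i<s}y_i(x+w)^i$ with $y_i\in F$, so that $H=\sum_ix^i\tau^{-1}(y_i)$. Let $a<n-s$. Taking the $a$-th Hasse derivative in $w$ shows that $\sum_ix^i\tau^{-1}(D^{(a)}y_i)$ has coefficients in $R$ modulo $w^s$. Applying $\tau$ modulo $w^s$, we find that $\sum_i(x+w)^iD^{(a)}y_i$ has coefficients in $f^{-s}R$. Hence $D^{(a)}y_i\in f^{-s}R$, that is, $y_i\in L$.

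(ii) We localize at a branch point $\a$. Put $L_0=f^{-s}R$, and for $1\leq a\leq p$ put
\[L_a=\{y:\ D^{(i)}y\in L_0\text{ for }i<a\ell\},\qquad c_a=\dim L_0/L_a.\]
If $i+\ell<Q$, then $D^{(i)}D^{(\ell)}$ is a nonzero multiple of $D^{(i+\ell)}$. So $D^{(\ell)}$ induces an injection $L_{a+1}/L_{a+2}\to L_a/L_{a+1}$ for $1\leq a\leq p-2$. The sequence $c_1,\dots,c_p$ is therefore concave.

Let $\mathfrak a=\{y:y^Q\in L_0\}$. This fractional ideal contains $R$, and $Q\dim\mathfrak a/R\leq\dim L_0/R$. If $y=\sum_{i<Q}x^iy_i^Q$ lies in $L_p$, then applying $D^{(Q-1)},D^{(Q-2)},\dots$ shows that all $y_i$ lie in $\mathfrak a$. So $L_p$ is contained in the sublattice of $L_0$ spanned by the $Q$-th powers of a basis of $\mathfrak a$. The discriminant of this sublattice is the $Q$-th power of that of $\mathfrak a$, and the discriminant of $R$ has order $d\d_\a$ at $\a$. Hence
\[2c_p\geq Q\,(d\d_\a-2\dim\mathfrak a/R)-(d\d_\a-2\dim L_0/R)\geq(Q-1)\,d\d_\a.\]
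By concavity $c_a\geq\frac{a-1}{p-1}c_p\geq\frac12(a-1)\ell d\d_\a$. Taking $a=(n-s)/\ell$, we get
\[\dim R/(R\cap L)\geq c_a-\dim L_0/R\geq\Bigl(\frac{n-s-\ell}2-4s\Bigr)d\d_\a\geq\frac{nd\d_\a}4\geq\frac{dN}{16},\]
where $N=n\lceil2\d_\a\rceil$. The module $R/(R\cap L)$ is a sum of cyclic modules of length at most $N$. So for $N'\leq N$ its reduction modulo $(x-\a)^{N'}$ keeps at least the fraction $N'/N$ of its length. Summing over $\a$ proves (ii).
\end{proof}

\subsection{The case of many branch points.}

\begin{propo}\label{many}
Suppose that $n\Delta=o(rQ)$ and $n\Delta^3=o(rq^2)$. Then \eqref{upper} holds for some admissible $b\sim rq/(1600\Delta)$.
\end{propo}

\begin{proof}
The first hypothesis says that $T\ell=o(r)$. Let $b$ be the largest integer with
\begin{equation}\label{choice}
Tb<(r-T\ell)(n-T\ell).
\end{equation}
Then $Tb\sim rn$, so $b\sim rq/(1600\Delta)$. It is admissible by the second hypothesis and because $r\leq2\Delta$. Put $j=n/\ell$ and $g_0=\prod(x-\a)^j$, the product being over the branch points, and put $g=g_0^\ell$. Let $\mathcal P$ be the space of polynomials $\sum_{a<T}x^{aq}p_a(x)$ with $\deg p_a\leq b-\Delta$.

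We claim that $g$ divides no nonzero element of $\mathcal P$. Otherwise write such an element as $\sum_{i<\ell}x^iG_i^\ell$. Each $G_i$ is divisible by $g_0$, so $g_0$ divides a nonzero polynomial
\[G=\sum_{a<T}x^{aQ}h_a(x),\qquad\deg h_a\leq b/\ell.\]
Let $(h_a)_{a\in I}$ be a basis of the span of the $h_a$ over $k(x^p)$. Since $k(x^p)$ is the field of constants of $d/dx$, the Wronskian $W$ of this basis is nonzero. Its degree is at most $Tb/\ell$. Write
\[G=\frac uv\sum_{a\in I}c_ah_a,\qquad u,v,c_a\in k[x^p],\]
where $u,v$ are coprime and the $c_a$ have no common root. Then $u$ divides $G$, so $u$ has at most $TQ/p=T\ell$ distinct roots. Let $\a$ be any other branch point. The sum $\sum c_ah_a$ vanishes at $\a$ to order at least $j$, and $c_a(\a)\neq0$ for some $a$. Replacing this $h_a$ by the sum multiplies $W$ by $c_a$, so $W$ vanishes at $\a$ to order at least $j-T$. Hence $(r-T\ell)(j-T)\leq Tb/\ell$, contrary to \eqref{choice}. This proves the claim.

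Thus $\mathcal P\to k[x]/(g)$ is injective. Both dimensions are asymptotic to $Tb$, so the cokernel has dimension $o(Tb)$. Since $U\supseteq\bigoplus_l\mathcal Pu_l$, the map $U\to R/gR$ has cokernel of dimension $o(T\kappa)$. Lemma~\ref{local}(ii) now gives $\dim(U\cap L)\leq(15/16+o(1))T\kappa$. By Lemma~\ref{local}(i), the lowest nonzero term of an element of $Z$ has the form $hw^i$ with $i<s$ and $h\in U\cap L$. So $\dim Z\leq s\dim(U\cap L)$.
\end{proof}

\subsection{The case of a large different exponent.}

In the remaining two cases $\a$ is a branch point with $\d_\a=\d$.

\begin{propo}\label{large}
Suppose that $\Delta^2=o(q\d)$ and $n\d=o(q)$. Then $b=n\lceil2\d\rceil$ is admissible and \eqref{upper} holds.
\end{propo}

\begin{proof}
Admissibility is immediate. Since $U=\bigoplus_{a<T}(x-\a)^{aq}V_b$, a nonzero element of $Z$ can be written as $(x-\a)^{aq}H$ with
\[H=H_0+(x-\a)^qH_1,\qquad0\neq H_0\in V_b[w]_n,\quad H_1\in R[w]_n.\]
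Then $\deg_w\tau(H)<s$. Let $hw^i$ be the lowest nonzero term of $H_0$, and let $c$ be the coefficient of $w^i$ in $\tau(H)$. Locally at $\a$ we have $f^nR=(x-\a)^bR$, and so
\[c\equiv h\pmod{(x-\a)^{q-b}R}.\]
The function $h$ has at most $bd$ zeros and $q-b>b$. Hence $c\neq0$, and so $i<s$. By Lemma~\ref{local}(i) we have $c\in L$, so $h$ lies in $L$ locally at $\a$.

Put $g=(x-\a)^{b-\lceil\Delta\rceil}$. We have shown that $h$ lies in the kernel of $V_b\to R/((R\cap L)+gR)$. This map is surjective by \eqref{basis}. By Lemma~\ref{local}(ii) its kernel has dimension at most $(15/16+o(1))\kappa$. There are $sT$ possible pairs $(a,i)$, and \eqref{upper} follows.
\end{proof}

\subsection{The case of a very large different exponent.}

\begin{propo}\label{verylarge}
Suppose that $n\d/q\to\infty$ and $n\Delta^2=o(q^2)$. Then $b=\lfloor q/4\rfloor$ is admissible and $\dim Z=o(sT\kappa)$. In particular \eqref{upper} holds.
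\end{propo}

\begin{proof}
Admissibility is again immediate. We first reduce to ordinary derivatives. Put $j=n/\ell=o(p)$ and $b'=\lfloor b/\ell\rfloor-1$. Let $\tau'$ be the Taylor shift modulo $w^j$, and let
\[U'=\bigoplus_{a<T}(x-\a)^{aQ}V_{b'},\qquad Z'=\{H\in U'[w]_j:\ \deg_w\tau'(H)<s/\ell\}.\]
Consider the sums
\[\sum_{0\leq a,i<\ell}(x-w)^aw^iH_{a,i}^{\,\ell},\qquad H_{a,i}\in U'[w]_j.\]
They lie in $U[w]_n$, and $\tau$ maps such a sum to $\sum x^aw^i\,\tau'(H_{a,i})^\ell$. The elements $x^aw^i$ form a basis of $F[w]_n$ over $F^\ell[w^\ell]/(w^n)$. So these sums form a space of dimension $\ell^2jT\dim V_{b'}\sim nT\kappa$, and a sum lies in $Z$ exactly when every $H_{a,i}$ lies in $Z'$. Therefore
\begin{equation}\label{descent}
\dim Z\leq\ell^2\dim Z'+o(nT\kappa).
\end{equation}

Let $e$ be the ramification index over $\a$, and put $v(y)=\min_Pv_P(y)$, where $P$ runs over the $d/e$ places above $\a$. Counting zeros gives $v(h)\leq eb'\leq eQ/4$ for $0\neq h\in V_{b'}$. Hence
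\begin{equation}\label{pattern}
v(h)\in I:=\bigcup_{a<T}\,[aeQ,\ aeQ+eQ/4]\qquad\text{for }0\neq h\in U'.
\end{equation}
Put $\partial=d/dx$ and $\beta=e\d+1$. At a place $P$ above $\a$ with local parameter $\pi$ there is $\xi\in k^*$ such that $\partial\pi^c=\xi c\,\pi^{c-\beta}+(\text{higher terms})$ for all $c\in\mathbb Z$. Define the \emph{weight} of $H=\sum h_iw^i$ as $\min_i(v(h_i)+i\beta)$. Neither $\tau'$ nor its inverse lowers weights, so $\tau'$ preserves them.

Let $0\neq H=\sum h_iw^i\in Z'$ have weight $\omega$. We claim that $\omega\equiv u\beta\pmod p$ for some $0\leq u<j$. Suppose not. Then $\Pi_i=\prod_{u<i}(\omega-u\beta)$ is nonzero in $k$ for all $i<j$. Write $\tau'(H)=\sum_{a<s/\ell}c_aw^a$, so that
\[h_i=\sum_{a\leq i}\frac{(-\partial)^{i-a}c_a}{(i-a)!}.\]
Let $z_a$ be the coefficient of $\pi^{\omega-a\beta}$ in $c_a$, at a place $P$ chosen so that not all $z_a$ vanish. The coefficient of $\pi^{\omega-i\beta}$ in $h_i$ is
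\[\frac{(-\xi)^i\,\Pi_i}{i!}\sum_{a<s/\ell}\frac{z_a}{(-\xi)^a\,\Pi_a}\;i(i-1)\cdots(i-a+1).\]
The sum is a nonzero polynomial in $i$ of degree less than $s/\ell\sim j/20$. So $v(h_i)=\omega-i\beta$ for more than half of the indices $i<j$. On the other hand $\beta=o(eQ)$, while $j\beta/(eQ)\geq n\d/q\to\infty$. So at most $(1/4+o(1))j$ of the numbers $\omega-i\beta$ lie in $I$. This contradicts \eqref{pattern} and proves the claim.

The weights of nonzero elements of $Z'$ lie between $0$ and $TeQ+j\beta=O(TeQ)$. By the claim only $O(jTeQ/p)$ weights occur, and each contributes at most $jd/e$ to the dimension. Thus
\[\ell^2\dim Z'=O(\ell^2j^2TQd/p)=O\bigl((j/p)\,nT\kappa\bigr)=o(nT\kappa),\]
and \eqref{descent} completes the proof.
\end{proof}

\section{The split places}\label{split}

\subsection{The lower bound for $\dim Z$.}

Now $k=\f_q$. We assume that $b$ is admissible and that $E=o(b)$. Since $\theta=o(n)$ and $\theta\Delta=o(b)$, we can choose integers $\mu$ with
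\[\theta=o(\mu),\qquad\mu=o(n),\qquad\mu\Delta=o(b).\]
Put $t=x^q-x$ and $\Lambda=k[t]$. The ring $R$ is free over $\Lambda$, with basis $x^iu_l$ for $0\leq i<q$. The \emph{degree} of an element of $R^J$ will mean the largest degree in $t$ of its coordinates in this basis. By \eqref{basis}, the elements of $V_c$ have degree at most $c/q$.

For $0\leq J\leq n$ and $H\in F[w]_n$ with $\tau(H)=\sum c_iw^i$, put
\[\phi_J(H)=(c_{n-1},c_{n-2},\dots,c_{n-J})\in F^J.\]
We number the components from $0$ to $J-1$. Then $Z$ is the kernel of $\phi_{n-s}$ on $U[w]_n$, and
\begin{equation}\label{xlinear}
x\,\phi_J(H)=\phi_J\bigl((x-w)H\bigr).
\end{equation}
Let $A_J\subseteq R^J$ be the $\Lambda$-module generated by the vectors $f^n\phi_J(H)$ with $H\in V_{b+T}[w]_n$, and let $\rho_J$ be its rank. By Lemma~\ref{denominators} these generators have degree at most $\theta$. With $\kappa'=\dim V_{b+T}\sim\kappa$ we have $\rho_J\leq n\kappa'$.

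For $J\geq\mu$ we compare $A_J$ with a module defined by the Frobenius map. Put
\[\mathbf z_i=\Bigl(\binom ci\,t^{c-i}\Bigr)_{0\leq c<J}\qquad(0\leq i<\mu),\]
and let $B_J$ be generated by the vectors $f^nv^q\mathbf z_i$ with $v\in V_{b+T}$. Since $x^q=x+t$, it follows from \eqref{basis} that $B_J$ is also generated by
\begin{equation}\label{frobbasis}
f^nx^cu_l^q\,\mathbf z_i\qquad(0\leq c\leq b+T-e_l,\quad1\leq l\leq d,\quad0\leq i<\mu).
\end{equation}
These vectors are independent over $\Lambda$, because $b+T<q$, the $u_l^q$ form a basis of the separable extension $F/K$, and the $\mathbf z_i$ are independent over $F$. So $B_J$ is free of rank $\mu\kappa'$. The vectors \eqref{frobbasis} have degree at most $J+\Delta+\theta$.

Let $\psi=\prod(x-a)$, the product being over the $a\in\f_q$ that do not split completely. Put
\[V'=\psi f^\mu\,V_{b-E-\mu\deg f}.\]
This subspace of $V_{b+T}$ has codimension $o(\kappa)$.

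\begin{lem}\label{congruence}
For $v\in V'$ and $i<\mu$ we have $f^nv^q\mathbf z_i\in A_J+t^{n-\mu}R^J$.
\end{lem}

\begin{proof}
Write $v=\psi h$. By Lemma~\ref{denominators}, $D^{(a)}h\in V_{b-E}$ for $a<\mu$. Put
\[\mathbf y=\sum_{a\leq i}\ \sum_{c<n}(-1)^a\binom c{i-a}t^{c-i+a}\,\phi_J\bigl(w^{n-1-c}D^{(a)}h\bigr).\]
Since $\psi^q=\psi(x+t)$, equation \eqref{xlinear} gives $\psi^qf^n\mathbf y\in A_J$. It suffices to show that $\psi^qf^n(\mathbf y-h^q\mathbf z_i)$ is divisible by $t^{n-\mu}$ at each zero of $t$. Over a root of $\psi$ this is clear from the factor $\psi^q$.

Any other zero of $t$ is rational and unramified, with local parameter $\pi=x-a_0$ for some $a_0\in\f_q$. Then $\pi^q=\pi+t$, so in $\f_q[[\pi,w]]$ we have
\[h^q=h(\pi+t)=\sum_{a\geq0}(D^{(a)}h)(\pi+w)\,(t-w)^a.\]
Divide by $(w-t)^{i+1}$ in $\f_q((w))[[\pi]]$, using $(w-t)^{-u-1}=\sum_c\binom cut^{c-u}w^{-c-1}$, and take the coefficients of $w^{-1},\dots,w^{-J}$. The left side gives $h^q\mathbf z_i$. On the right, the terms with $a>i$ contribute nothing. The terms with $a\leq i$ and $c<n$ give $\mathbf y$, and those with $c\geq n$ are divisible by $t^{n-\mu}$.
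\end{proof}

\begin{lem}\label{increments}
Fix $\varepsilon>0$. Uniformly for $\mu\leq J\leq(1-\varepsilon)n$ we have
\[\rho_J-\rho_{J-\mu}\geq(1-o(1))\,\mu\kappa.\]
\end{lem}

\begin{proof}
Let $\rho_J+\rho'$ be the rank of $A_J+B_J$. Define $\sigma:F^J\to F^{J-1}$ by $(y_c)\mapsto(y_{c+1}-ty_c)$. Then
\[\sigma\phi_J(H)=\phi_{J-1}(wH)-t\,\phi_{J-1}(H).\]
As $w$ is nilpotent, $\sigma(A_J)$ and $A_{J-1}$ span the same space over $k(t)$. So $\sigma^\mu(A_J)$ has rank $\rho_{J-\mu}$. Also $\sigma\mathbf z_i=\mathbf z_{i-1}$ and $\sigma\mathbf z_0=0$, so $\sigma^\mu$ kills $B_J$. Hence $A_J\cap B_J$ has rank at most $\rho_J-\rho_{J-\mu}$, that is,
\[\rho_J-\rho_{J-\mu}\geq\mu\kappa'-\rho'.\]
It remains to prove that $\rho'=o(\mu\kappa)$.

Localize at the prime $t$ of $\Lambda$. By Nakayama's lemma, some $\rho_J$ of the given generators of $A_J$ form a basis of it. Adjoin $\rho'$ of the vectors \eqref{frobbasis} so that the whole family is independent. Its coordinate matrix has a nonzero maximal minor $\Theta\in k[t]$, and
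\[\deg\Theta\leq n\kappa'\theta+\rho'(J+\Delta+\theta).\]
The vectors $f^nv^q\mathbf z_i$ with $v\in V'$ span a direct summand $B'$ of $B_J$, of corank $\eta=o(\mu\kappa)$. The module spanned by the $\rho'$ adjoined vectors therefore has a direct summand of rank at least $\rho'-\eta$ inside $B'$. By Lemma~\ref{congruence}, invertible column operations make at least $\rho'-\eta$ columns divisible by $t^{n-\mu}$. So $\deg\Theta\geq(\rho'-\eta)(n-\mu)$, and
\[\rho'\,(n-J-\mu-\Delta-\theta)\leq n\eta+n\kappa'\theta=o(n\mu\kappa).\]
The factor in parentheses is at least $(\varepsilon-o(1))n$, and the lemma follows.
\end{proof}

\begin{propo}\label{lower}
If $b$ is admissible and $E=o(b)$, then
\[\dim Z\geq\Bigl(\frac{19}{20}-o(1)\Bigr)\,sT\kappa.\]
\end{propo}

\begin{proof}
Add the inequalities of Lemma~\ref{increments} for $J=n-s+\mu,\ n-s+2\mu,\dots$ up to $(1-\varepsilon)n$. Since $\rho_J\leq n\kappa'$ and $\varepsilon$ is arbitrary, we obtain
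\[\rho_{n-s}\leq(n-s+o(n))\,\kappa.\]
For $H\in V_b[w]_n$ and $a<T$ we have $\phi_{n-s}(x^{aq}H)=(x+t)^a\phi_{n-s}(H)$. By \eqref{xlinear}, the space $f^n\phi_{n-s}(U[w]_n)$ thus lies in $A_{n-s}$. Its elements have degree at most $T-1+\theta$. A module of rank $\rho_{n-s}$ projects injectively onto some $\rho_{n-s}$ coordinates, so
\[\dim_k\phi_{n-s}(U[w]_n)\leq(T+\theta)\,\rho_{n-s}\leq\Bigl(n-s+\frac n{400}+o(n)\Bigr)T\kappa.\]
Subtract this from $\dim U[w]_n=nT\kappa$, and use $n/400\sim s/20$.
\end{proof}

\subsection{The main results.}

Since $19/20>15/16$, Proposition~\ref{lower} is incompatible with \eqref{upper}. The next two theorems exploit this. They should be compared with the estimate \eqref{weil}, of order $p^{m+1/2}$, that comes from the Hasse--Weil bound.

\begin{teo}\label{general}
There is an absolute constant $c>0$ with the following property. If $q=p^{2m+1}$ and $F\neq K$ is a finite separable extension of $K=\f_q(x)$ with $E(F)\leq\sqrt q$, then
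\[\Delta(F)\geq c\,p^{m+2/3}\quad(m\geq1),\qquad\qquad\Delta(F)\geq c\,p^{3/5}\quad(m=0).\]
\end{teo}

\begin{proof}
The asserted bound is $c\min\{(qQ)^{1/3},q^{3/5}\}$. If no $c$ works, Lemma~\ref{closure} gives a sequence of nontrivial Galois extensions with
\[E\leq\sqrt q,\qquad\Delta^3=o(qQ),\qquad\Delta^5=o(q^3).\]
It satisfies the standing condition. By \eqref{weil} we have $E=o(b)$ for every admissible $b$. After passing to a subsequence we are in one of three cases. In each of them we let $n/\Delta$ tend to infinity so slowly that \eqref{n} and the hypotheses of the proposition named hold.
\begin{enumerate}
\item[(a)] $\Delta\d/q$ is bounded away from zero. Then Proposition~\ref{verylarge} applies.
\item[(b)] $\Delta\d=o(q)$ and $\Delta^2=o(q\d)$. Then Proposition~\ref{large} applies.
\item[(c)] $q\d=O(\Delta^2)$. Since $r\geq\Delta/\d$, we get $q=O(r\Delta)$. Hence
\[\frac{\Delta^2}{rQ}=O\Bigl(\frac{\Delta^3}{qQ}\Bigr)\to0,\qquad\frac{\Delta^4}{rq^2}=O\Bigl(\frac{\Delta^5}{q^3}\Bigr)\to0,\]
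and Proposition~\ref{many} applies.
\end{enumerate}
In every case \eqref{upper} holds, contrary to Proposition~\ref{lower}.
\end{proof}

\begin{teo}\label{typeM}
For every $M\geq1$ there is $c>0$ with the following property. If $q=p^{2m+1}$ with $m\geq1$, and $F\neq K$ is a finite separable extension of type $M$ with $E(F)\leq cq$, then $\Delta(F)\geq c\,p^{m+1}$.
\end{teo}

\begin{proof}
Otherwise Lemma~\ref{closure} gives a sequence of nontrivial Galois extensions with
\[E=o(q),\qquad\Delta=o(Q),\qquad\Delta\leq2Mr+M\d.\]
Since $Q^3\leq q^2$ for $m\geq1$, the standing condition holds. Let $n/\Delta$ tend to infinity slowly. Along a subsequence either $r\geq\Delta/(4M)$ or $\d\geq\Delta/(2M)$. In the first case Proposition~\ref{many} applies. In the second case Proposition~\ref{verylarge} applies, by \eqref{weil}. In both cases $b/q$ is bounded away from zero, so $E=o(b)$. This contradicts Proposition~\ref{lower}.
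\end{proof}

\begin{teo}\label{towers}
Let $q=p^{2m+1}$, and let $\FF=\{F_i\}_{i\geq0}$ be a tower with $F_0=\f_q(x)$ such that some $F_i$ contains a nontrivial Galois extension of $F_0$.
\begin{enumerate}
\item[(i)] If $\nu(\FF)\geq q+1-\frac12\sqrt q$, then $\lambda(\FF)\leq Cp^{m+1/3}$ for $m\geq1$ and $\lambda(\FF)\leq Cp^{2/5}$ for $m=0$. The constant $C$ is absolute.
\item[(ii)] If $m\geq1$, the tower has type $M$ and $\nu(\FF)\geq(1-c_M)(q+1)$, then $\lambda(\FF)\leq C_Mp^m$. The positive constants $c_M$ and $C_M$ depend only on $M$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $F\subseteq F_i$ be the Galois extension, of degree $d\geq2$. A rational place that does not split completely has at most $d/2$ places of $F$ above it. So
\[\nu(\FF)\leq N(F)/d\leq q+1-E(F)/2.\]
In case (ii) the extension $F/K$ has type $M$, by the transitivity of the different. Hence Theorem~\ref{general} applies to $F$ in case (i), and Theorem~\ref{typeM} applies in case (ii) if $c_M$ is small enough. By the Hurwitz formula, $\gamma(\FF)\geq(g(F)-1)/d=\Delta(F)/2-1$. If $\Delta(F)\geq4$, then $\lambda(\FF)\leq4(q+1)/\Delta(F)$, which gives the result. If $\Delta(F)<4$, the same theorems show that $q$ is bounded, and the Drinfeld--Vl\u{a}du\c{t} bound suffices.
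\end{proof}

Finally we show that the order $p^m$ in (ii) cannot be lowered.

\begin{propo}
For every $q=p^{2m+1}$ with $m\geq1$ there is a Galois tower $\FF$ over $\f_q(x)$ of type $2$ with $\nu(\FF)\geq q-1$ and $\lambda(\FF)\geq(p^m-1)/3$.
\end{propo}

\begin{proof}
In \cite{BBGS} a tower over $\f_q(x)$ is constructed with the following properties. The places $x=a$ with $a\in\f_q^*$ split completely, only $x=0$ and $x=\infty$ ramify, and the two values of $\d_P$ are bounded, in some order, by
\[\frac{q-1}{\ell-1}+1\qquad\text{and}\qquad\frac{q-1}{Q-1}+1.\]
Let $\FF$ be the tower of Galois closures. It has type $2$ and $\nu(\FF)\geq q-1$. By Lemma~\ref{closure} and \eqref{hurwitz},
\[\gamma(\FF)\leq\frac{q-1}{\ell-1}+\frac{q-1}{Q-1}+1\leq\frac{3(q-1)}{\ell-1}.\qedhere\]
\end{proof}

\begin{remark}
Theorem~\ref{typeM} is also sharp for tame extensions. Let $p$ be odd and $m\geq1$, and let $F=K(y)$ with $y^2=(x^\ell-x)(x-x^Q)$. At $a\in\f_q\setminus\f_p$ the right side equals the nonzero square $(a^\ell-a)^{Q+1}$. So $E(F)\leq p+1$, while $\Delta(F)\leq p^{m+1}$.
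\end{remark}

\begin{thebibliography}{BBGS}

\bibitem[BBGS]{BBGS} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.

\bibitem[B]{B} P. Beelen, \emph{A survey on recursive towers and Ihara's constant}, arXiv:2203.03310.

\bibitem[CNT]{CNT} M. Chara, H. Navarro and R. Toledano, \emph{A problem of Beelen, Garcia and Stichtenoth on an Artin-Schreier tower in characteristic two}, arXiv preprint, 2016.

\bibitem[DV]{DV} V. G. Drinfeld and S. G. Vl\u{a}du\c{t}, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. 17 (1983), 53--54.

\bibitem[GS]{GS} A. Garcia and H. Stichtenoth, \emph{A tower of Artin-Schreier extensions of function fields attaining the Drinfeld-Vladut bound}, Invent. Math. 121 (1995), 211--222.

\bibitem[GK]{GK} V. Guruswami and S. Kopparty, \emph{Explicit subspace designs}, Combinatorica 36 (2016), 161--185.

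\bibitem[HP]{HP} B. Hanson and G. Petridis, \emph{Refined estimates concerning sumsets contained in the roots of unity}, Proc. London Math. Soc. 122 (2021), 353--358.

\bibitem[H]{H} F. Hess, \emph{Computing Riemann-Roch spaces in algebraic function fields and related topics}, J. Symbolic Comput. 33 (2002), 425--445.

\bibitem[I]{I} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 721--724.

\bibitem[L]{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem[Se]{Se} J.-P. Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques 18, Soc. Math. France, Paris, 2020.

\bibitem[S]{S} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd edition, GTM 254, Springer, Berlin, 2009.

\bibitem[SV]{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

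\bibitem[Z]{Z} T. Zink, \emph{Degeneration of Shimura surfaces and a problem in coding theory}, Fundamentals of Computation Theory, Lecture Notes in Comput. Sci. 199, Springer, Berlin, 1985, 503--511.

\end{thebibliography}
\end{document}
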